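\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Shock waves in the unitary Fermi gas: \\
a universal bound on the quantum potential from an exact sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of colliding Fermi clouds [Phys. Rev. A {\bf 85}, 063612
(2012)] indicate that the gradient term of the extended Thomas-Fermi
functional remains important in large systems and produces ripples whose
wavelength scales as the square root of its coefficient $\lambda$. We
derive an exact sum rule for planar flows in a box and use it to prove a
quantitative form of these statements. For every initial state, as long as
the density does not vanish, a weighted root mean square of the quantum
potential over any sufficiently long time interval is at least one quarter
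of the excitation energy per particle. Neither the bound nor the required
interval depends on $\lambda$. If the density stays away from zero, the
ripple wavelength is then at most an explicit multiple of $\sqrt\lambda$.
The proof holds at any amplitude and uses neither integrability nor
modulation theory.
\end{abstract}

\maketitle

The Fermi gas at unitarity has no length scale other than the distance
between its atoms. At zero temperature its slow motion is that of an ideal
irrotational fluid with pressure proportional to $n^{5/3}$, where $n$ is
the density. Compression waves in such a fluid steepen, and some further
effect must intervene when they are about to break.

Shock fronts were observed in the collision of two clouds of $^6$Li atoms
and fitted with a viscous model \cite{joseph}. Dispersive interpretations
followed \cite{bulgac,ast}. Ancilotto, Salasnich and Toigo \cite{ast}
reproduced the measured profiles with an extended Thomas-Fermi (ETF)
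functional and no viscosity. They concluded from their simulations that the
gradient term matters even for a large number $N$ of atoms, and that the
ripples generated in a soft collision have a wavelength
$l\propto\sqrt\lambda$. Lowman and Hoefer \cite{lowman,hoefer} later
computed the edge speeds of one-dimensional dispersive shocks in this
model. They used El's method \cite{el}, which assumes that the flow is a
modulated periodic wave described by a simple wave of the Whitham
equations.

Less has been proved. The small-dispersion limit is under control before
the wave breaks \cite{grenier}, and after breaking for the integrable cubic
nonlinearity \cite{jlm}. Kuksin's lower bounds on Sobolev norms
\cite{kuksin} concern the complex order parameter, whose phase varies
rapidly even in a smooth flow, so they do not imply density ripples. We
know of no published estimate that fixes the size of the gradient term
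after breaking, at finite amplitude, for the nonintegrable equations of the
unitary gas.

Here we prove such an estimate for planar flows in a box. The method is to
integrate one conservation law against the primitive of another. This idea
underlies Tartar's commutation relation \cite{tartar}, which DiPerna
applied to small oscillations using the energy and one further conservation
law \cite{diperna}. It also underlies the interaction identities for
Burgers-type equations \cite{gjo} and the interaction Morawetz identity
\cite{morawetz}, which is Eq.~(\ref{I2}) below. Our contribution is a
combination of three such identities that controls all the gradient terms,
at any amplitude, by the square of the quantum potential.

The ETF energy density is \cite{st,ast}
\beq
\lambda{\hbar^2\over 8m}{(\nabla n)^2\over n}
+{3\over5}\,\xi{\hbar^2\over 2m}(3\pi^2)^{2/3}n^{5/3}\;,
\eeq
to which the flow adds $mnv^2/2$. The values used in Ref.~\cite{ast} are
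$\xi=0.40$ and $\lambda=1/4$; we allow any positive values. For motion
along $z$ the hydrodynamic equations read
\begin{align}
&\partial_t n+\partial_z(nv)=0\;,\label{h1}\\
&m\,\partial_t v+\partial_z\Big[{mv^2\over2}
+\mu\Big({n\over n_0}\Big)^{2/3}+Q\Big]=0\;.\label{h2}
\end{align}
Here $n_0$ is the mean density, $\mu=\xi\hbar^2(3\pi^2n_0)^{2/3}/2m$, and
the gradient term enters through the quantum potential
\beq
Q=-{\lambda\hbar^2\over 2m}\,{\partial_z^2\sqrt n\over\sqrt n}\;.
\eeq

We consider the interval $0\le z\le L$ with reflecting ends,
$v=\partial_zn=0$. The initial state is arbitrary. It may consist of two
clouds moving toward each other, or of a gas at rest from which a
knife-shaped potential has just been removed. Let $e=E/N-3\mu/5>0$ be the
conserved energy per particle above the uniform ground state. A bar denotes
the average over $z$, and brackets denote a further average over a window
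$t_0\le t\le t_0+T$:
\beq
\langle F\rangle=\int_{t_0}^{t_0+T}\!\!\chi\,\ov F\,dt\;,\quad
\chi={2\over T}\sin^2{\pi(t-t_0)\over T}\;.
\eeq
We measure the quantum potential by $Y=\langle wQ^2\rangle^{1/2}$, with
\beq
w={n\over n_0}+{9\over4}\max\Big\{1,\Big({n_0\over 64\,n}\Big)^{2/3}\Big\}\;.
\label{w}
\eeq
The weight is simply $n/n_0+9/4$, except where the density is below $1/64$
of its mean.

Our main result is the following. {\it Every smooth solution of
Eqs.~(\ref{h1}) and (\ref{h2}) with $n>0$ throughout the window satisfies}
\beq
Y\ge {e\over4}\qquad\mbox{\it if}\qquad T\ge 400\,L\sqrt{m/e}\;.
\label{main}
\eeq
{\it If $n>0$ at all later times, then
$\liminf_{T\to\infty}Y\ge 3e/8$.} The starting time $t_0$ is arbitrary,
and $\lambda$ and $N$ do not appear. The scale $L\sqrt{m/e}$ is that of the
hydrodynamic steepening time. For comparison, a profile that varies only on
the scale $L$ has $Q\sim\lambda\hbar^2/mL^2$, which is negligible in a
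large system.

To prove Eq.~(\ref{main}) we choose units in which
$m=n_0=\mu=\sqrt\lambda\,\hbar=1$, and write derivatives as subscripts. We
put $a=2/3$, $\gamma=1+a$, and
\begin{align}
&A=\sqrt n\;,\quad s=n-1\;,\quad y=n^a-1\;,\nonumber\\
&K=v^2/2\;,\quad g=A_z^2/2\;,\quad b=K+y+Q\;,\nonumber\\
&D={n^\gamma-1\over\gamma}-s={ny-as\over\gamma}\;.
\end{align}
The excess energy density is ${\cal E}=nK+D+g$, so that $\ov{\cal E}=e$,
while $\ov s=0$. The excess pressure is $P=ny-D$.

Three elementary inequalities will be needed:
\beq
y\le as\;,\qquad sy\le{\gamma\over a}D\;,\qquad
(A-1)^2\le{\gamma\over a}D\;.
\label{elem}
\eeq
The first is the concavity of $n^a$. The other two follow by applying the
weighted inequality of the arithmetic and geometric means to
\begin{align*}
\gamma D-asy&=(1-a)n^\gamma+an^a-n\;,\\
\gamma D-a(A-1)^2&=A\,[A^{1+2a}+2a-(1+2a)A]\;.
\end{align*}
Since $Q=-A_{zz}/2A$, integration by parts gives, for any continuously
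differentiable $F(n)$,
\beq
\ov{FQ}=\ov{(2F'-F/n)\,g}\;,\qquad
\ov{gQ}=-\ov{g^2/3n}\;.
\label{parts}
\eeq
In particular $\ov{nQ}=\ov g$.

Besides $s_t+(nv)_z=0$ and $v_t+b_z=0$, the equations of motion imply the
conservation of momentum and of energy:
\begin{align}
&(nv)_t+(2nK+P+g+nQ)_z=0\;,\\
&{\cal E}_t+(nvb-A_tA_z)_z=0\;.
\end{align}
The primitives
\beq
S=\int_0^z s\,dz'\;,\qquad H=\int_0^z({\cal E}-e)\,dz'
\eeq
vanish at both ends. They obey $S_t=-nv$ and $H_t=A_tA_z-nvb$. We form the
three functionals
\beq
I_1=\ov{Sv}\;,\qquad I_2=\ov{Snv}\;,\qquad I_3=\ov{Hv}\;.
\eeq
Differentiating in time and integrating by parts, we obtain
\begin{align}
\dot I_1&=\ov{sb-2nK}\;,\label{I1}\\
\dot I_2&=\ov{s(P+g+nQ)-2nK}\;,\label{I2}\\
-\dot I_3&=\ov{(nK-D-g)\,b-vA_tA_z}+e\,\ov b\;.\label{I3}
\end{align}
The continuity equation, $-A_t=vA_z+Av_z/2$, removes the time derivative
from the last line:
\beq
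-\ov{vA_tA_z}=\ov{4gK+AA_zK_z/2}=\ov{3gK+nKQ}\;.
\eeq

We now consider the combination
\beq
M=-I_3+a(I_2-I_1)+eI_1\;.
\eeq
Equations (\ref{I1}) and (\ref{I2}), with $\ov{ny}=\gamma\ov D$, give
\begin{align*}
\dot I_2-\dot I_1&=\ov{s\,(sy-D-K+g+sQ)}\;,\\
\ov b+\dot I_1&=\gamma\ov D+\ov g-\ov{nK}\;.
\end{align*}
Collecting terms and using $ny-D-as=aD$, we find
\begin{align}
\dot M={}&\ov{nK^2+2nKQ}+\ov{(aD+2g)K}-\ov{gQ}\nonumber\\
&+\ov{(as-y)g}+\ov{C+fQ}\nonumber\\
&+e\,(\gamma\ov D+\ov g-\ov{nK})\;,
\label{Mdot}
\end{align}
where $f=as^2-D$ and
\beq
C=as^2y-(y+as)D={a^2s^2n^a-ny^2\over\gamma}\;.
\eeq
With $n=\exp(2\theta)$ this becomes
\beq
C={4n^\gamma\over\gamma}\big[a^2\sinh^2\theta-\sinh^2(a\theta)\big]\;,
\label{C}
\eeq
which is positive for $n\ne1$ because $0<a<1$.

It remains to complete a square. Since $\ov n=1$ and
$\ov{n(K+Q)}=e-\ov D$, we have
\begin{align*}
\ov{nK^2+2nKQ}={}&\ov{n(K+Q-e+\ov D)^2}\\
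&+(e-\ov D)^2-\ov{nQ^2}\;.
\end{align*}
Substituting also $\ov{nK}=e-\ov D-\ov g$ in the last line of
Eq.~(\ref{Mdot}), we arrive at the exact sum rule
\beq
\dot M+\ov{nQ^2}=e\,(a\ov D+2\ov g)+\ov{C+fQ}+{\ov D}^{\,2}+\ov R\;,
\label{sum}
\eeq
with
\begin{align}
R={}&n(K+Q-e+\ov D)^2+(aD+2g)K\nonumber\\
&+{g^2\over 3n}+(as-y)\,g\;\ge\;0\;.
\end{align}
On the right of Eq.~(\ref{sum}) only $fQ$ lacks a definite sign.

We treat this term separately in the compressed and rarefied regions. Since
$f(1)=f'(1)=0$, the function equal to $f$ for $n>1$ and to zero otherwise
may be used in Eq.~(\ref{parts}). For $n>1$ we have $f'=2as-y\ge as$ and
$f/n\le as$. Hence $2f'-f/n\ge0$, and the compressed region contributes a
nonnegative amount to $\ov{fQ}$.

For $n<1$ we set $n=r^3$. With $a=2/3$ both $C$ and $f$ are polynomials:
\begin{align*}
C&={r^2(1-r)^4\over15}(4r^2+7r+4)\ge{r^2(1-r)^4(1+r)^2\over4}\;,\\
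f&={(1-r)^2\over15}\,p(r)\;,\\
p&=10r^4+11r^3+12r^2+8r+4\;.
\end{align*}
On $[0,1]$ one has
\beq
p(r)\le{45\over2}\,(1+r)\max\{r,1/4\}\;.
\eeq
Indeed $p$ is convex on $[0,1/4]$ and $p/r$ is convex on $[1/4,1]$, so it
suffices to check the points $r=0,\,1/4,\,1$. There the inequality reads
$4\le45/8$, $891/128\le900/128$ and $45\le45$. It follows that
$f^2\le9C\max\{1,(64n)^{-2/3}\}$, and therefore
\beq
|fQ|\le C+{f^2Q^2\over4C}\le C+(w-n)Q^2\quad(n<1)\;.
\eeq
This is the origin of the weight (\ref{w}). The sum rule now yields
\beq
\dot M+\ov{wQ^2}\ge e\,\Big({2\over3}\ov D+2\ov g\Big)\;.
\label{step1}
\eeq

The right side of Eq.~(\ref{step1}) omits the flow energy. To include it we
use Eq.~(\ref{I1}) once more, in the form
$\ov{nK}+\ov K=\ov{sy}+\ov g-\ov Q-\dot I_1$. Adding $\ov D+\ov g$ to both
sides and using $sy\le5D/2$, we get
\beq
e+\ov K\le{7\over2}\ov D+2\ov g-\ov Q-\dot I_1\;.
\eeq
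Since ${2\over3}\ov D+2\ov g\ge{4\over21}({7\over2}\ov D+2\ov g)$, the
functional $G=M-{4\over21}eI_1$ satisfies
\beq
\dot G+\ov{wQ^2}-{4\over21}\,e\,\ov Q\ge{4\over21}\,e\,(e+\ov K)\;.
\label{step2}
\eeq

Next we show that $G$ cannot keep growing at this rate. Explicitly,
\beq
G=-\ov{Hv}+{17\over21}\,e\,\ov{Sv}+{2\over3}\,\ov{Ssv}\;.
\eeq
Because $n$ and ${\cal E}$ are nonnegative, $|S|\le L$ and $|H|\le Le$. The
first two terms together are thus at most ${38\over21}Le\,(2\ov K)^{1/2}$
in modulus. For the third we write $|s|=|A-1|(A+1)$ and use
$(A+1)^2\le2(n+1)$ and $\ov{(A-1)^2}\le5e/2$. The Cauchy-Schwarz inequality
gives
\begin{align*}
|S|&\le L\,\ov{|s|}/2\le L\,(5e/2)^{1/2}\;,\\
\ov{|sv|}&\le2\,(5e/2)^{1/2}(e+\ov K)^{1/2}\;.
\end{align*}
As $38\sqrt2/21+10/3<6$, we conclude that
\beq
|G|\le6Le\,(e+\ov K)^{1/2}\;.
\eeq

Finally we average Eq.~(\ref{step2}) over the window. Let
$Z=e+\langle K\rangle\ge e$. The function $\chi$ vanishes at both ends and
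$\int\dot\chi^2/\chi\,dt=(2\pi/T)^2$, so
\beq
\Big|\int\chi\,\dot G\,dt\Big|=\Big|\int\dot\chi\,G\,dt\Big|
\le{12\pi L\over T}\,e\sqrt Z\;.
\eeq
Moreover $|\langle Q\rangle|\le2Y/3$, because $w\ge9/4$. Whenever the
bracket below is positive, $Z\ge e$ then implies
\beq
Y^2+{8\over63}\,eY\ge e^2\Big[{4\over21}-{12\pi L\over T\sqrt e}\Big]\;.
\label{final}
\eeq
For $T\ge400L/\sqrt e$ the bracket exceeds $0.096$, whereas $Y<e/4$ would
make the left side smaller than $0.095\,e^2$. For $T\to\infty$ the bracket
tends to $4/21$, which exceeds $(3/8)^2+(8/63)(3/8)$. This completes the
proof.

The bound translates directly into a length. We define the ripple
wavelength $l$ by
\beq
\Big({2\pi\over l}\Big)^4={\langle A_{zz}^2\rangle\over\langle(A-1)^2\rangle}\;,
\eeq
which is the usual wavelength when $A-1$ is sinusoidal. Suppose that
$n\ge n_{\rm min}\ge1/64$ in the window. Then
$wQ^2\le(4+9/n_{\rm min})A_{zz}^2/16$, and Eq.~(\ref{main}) gives
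$\langle A_{zz}^2\rangle\ge e^2/(4+9/n_{\rm min})$. The denominator is at
most $5e/2$ by Eq.~(\ref{elem}), and it is also at most $2$. Restoring the
units,
\beq
l\le2\pi\hbar\sqrt{\lambda\over m}\;
\left[{4+9\,n_0/n_{\rm min}\over\max\{2\mu e/5,\;e^2/2\}}\right]^{1/4}.
\label{l}
\eeq
The $\sqrt\lambda$ law of Ref.~\cite{ast} thus holds as an upper bound,
with an explicit dependence on the collision energy and none on $L$.

As an illustration take two uniform clouds with velocities $\pm U$, so that
$e\simeq mU^2/2$. Let $c=(2\mu/3m)^{1/2}$ be the sound velocity. If the
density stays above $n_0/2$, Eq.~(\ref{l}) gives
$l\le19\sqrt\lambda\,\hbar/(m\sqrt{cU})$. For $U\ll c$, formal modulation
theory \cite{gp,hoefer} predicts the wavelength
$(3\pi/4)\sqrt\lambda\,\hbar/(m\sqrt{cU})$ at the small-amplitude edge of a
single shock. The rigorous bound has the same dependence on every
parameter, with a prefactor about eight times larger.

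For sufficiently soft collisions the condition on the density holds
automatically. In reduced units
${\cal E}\ge2\sqrt{gD}\ge(2/\sqrt5)|A-1||A_z|$, and $A$ equals $1$
somewhere in the box. Hence $Le\ge(1-A_{\rm min})^2/\sqrt5$, and $Le<1/3$
keeps $n$ above $1/64$ forever. Equations (\ref{main}) and (\ref{l}) then
hold in every window of the required length, however late. For small $e$
this regime includes boxes much longer than the ripples, since $L$ may be of
order $e^{-1}$ while $l$ is at most of order $e^{-1/4}$.

In a violent collision the density may instead reach zero. The motion is
then continued by the equivalent Schr\"odinger equation
$i\psi_t=-\psi_{zz}/2+y\psi$, with $n=|\psi|^2$, and Eq.~(\ref{main}) does
not apply. The Morawetz identity (\ref{I2}) survives and gives a simpler
complement. With the current $j={\rm Im}(\psi^*\psi_z)$ in place of $nv$,
the momentum flux is $|\psi_z|^2-n_{zz}/4+P$. Using
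$n|\psi_z|^2-j^2=n_z^2/4$ we find
\beq
\dot I_2=\ov{4ng+sP+2D}-2e\;.
\eeq
Suppose that $n\le\rho$ in the window. Then
\[
\ov{sP+2D}={2\over5}\ov{n^{8/3}}+{4\over5}\ov{n^{5/3}}-{6\over5}
\le{6\over5}\rho^{5/3}\;,
\]
and $|I_2|\le L\sqrt{2e}$. Averaging as before, we obtain
\[
4\rho\langle g\rangle\ge2e-{6\over5}\rho^{5/3}-{2\pi L\over T}\sqrt{2e}\;.
\]
For the windows of Eq.~(\ref{main}) this implies
\beq
\langle g\rangle\ge{e\over4\rho}\qquad\mbox{if}\qquad
e\ge{5\over4}\rho^{5/3}\;.
\eeq
Unless a fast collision compresses the gas strongly, the gradient term
therefore holds a finite fraction of the excitation energy, whether or not
the density vanishes.

The sum rule (\ref{sum}) and the inequalities (\ref{elem}) are valid for
every exponent $0<a<1$. By Eq.~(\ref{C}), $C$ has a zero of exactly fourth
order at $n=1$ and behaves as $a^2n^a/\gamma$ for $n\to0$. Thus
$f^2/C\le{\rm const}\times n^{-a}$ for $n<1$, and the proof goes through
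with a corresponding weight and other constants. This covers the value
$a=2/5$ of the reduced model of Ref.~\cite{lowman}, in which the axial trap
is neglected.

In conclusion, we have studied planar collisions in the ETF model at
arbitrary amplitude and at times beyond wave breaking. We have established
that: a) as long as the density does not vanish, the weighted quantum
potential is at least a universal fraction of the excitation energy per
particle in every sufficiently long time window, however large the system
and however small $\lambda$; b) as long as the density stays away from zero,
it carries ripples no longer than an explicit multiple of $\sqrt\lambda$.

We close with the limits of these results. The constants, especially the
length of the window, are not optimized, and we have not bounded $l$ from
below. We have also not treated transverse motion or the three-dimensional
trap of Ref.~\cite{joseph}, so the role of viscosity in that experiment is
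not decided here. A bound in terms of $e$ alone cannot hold in a harmonic
trap, where a rigid oscillation of the ground state has arbitrary energy
and leaves the quantum potential unchanged. The natural setting for
Eqs.~(\ref{main}) and (\ref{l}) is a collision in a uniform gas.

\end{document}
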